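\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rb}{\overline{\rho}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
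\DeclareMathOperator{\PSL}{PSL}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{old}{Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\sc Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\title{The density of Hilbert modular forms without exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over any totally real field, almost all Hilbert modular newforms of given weight and central character have no exceptional primes, when they are ordered by principal level. In the ordering by the usual level, almost all newforms with trivial central character have residual image containing $\SL_2(\F_\ell)$ at every odd prime. We also construct newforms without exceptional primes and without inner twists in a level that does not depend on the weight.

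2020 \textit{Mathematics Subject Classification}. 11F80, 11F41.
\end{abstract}

\section*{Introduction}

A newform without complex multiplication has only finitely many exceptional primes, that is, primes at which its residual Galois representation has small image (Definition \ref{exc}); see \cite{Ri85} for classical forms and \cite{Dim05} for Hilbert modular forms. With the Inverse Galois Problem in view, Dieulefait and Wiese \cite{DW11} produced classical newforms of weight $2$ with no exceptional prime at all, and Hatley \cite{Hat16} treated the other even weights. Over totally real fields, Dieulefait and Zenteno \cite[Sections 6 and 7]{DZ14} obtained the following.

\begin{old}
For every totally real field $F$ and every even weight $k$ there is a sequence of Hilbert modular newforms of weight $k$ and trivial central character, none of which has an exceptional prime, whose projective residual images above any given $\ell$ have unbounded order. If the class number of $F$ is odd, they can be chosen without inner twists. If $F/\Q$ is Galois of odd degree and $k$ is not induced from a subfield, they are not base changes.
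\end{old}

These forms live in specially chosen levels. In this paper we show that the absence of exceptional primes is in fact typical. The model for our results is Duke's theorem \cite{Du97} that almost all elliptic curves over $\Q$ have surjective mod $\ell$ representation for every $\ell$, together with its adelic refinement by Jones \cite{Jo10}.

We order newforms in two ways: by the norm of the level $\n_f$, and by the norm of the \emph{principal level}
\[
\fh_f=\prod_\p \p^{\lceil v_\p(\n_f)/2\rceil}.
\]
For trivial central character, $\fh_f$ is the level of the largest principal congruence subgroup that fixes a nonzero vector in the automorphic representation of $f$. We call $f$ \emph{$B$-large} if it has no exceptional prime and all its projective residual images have order greater than $B$.

\begin{main}
Let $F$ be any totally real field and let $B>0$.
\begin{enumerate}
\item Fix any weight and central character. There are $\asymp X^3$ newforms with $N\fh_f\le X$. For every $\eta>0$, all but $O(X^3(\log X)^{-1/2+\eta})$ of them are $B$-large.
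\item Fix an even weight and take the trivial central character. There are $\asymp X^2$ newforms with $N\n_f\le X$. All but $o(X^2)$ of them have the following properties.
\begin{enumerate}
\item At every prime above every odd $\ell$, the residual image contains a conjugate of $\SL_2(\F_\ell)$.
\item For every $\ell\ge7$ with $[F(\zeta_\ell):F]>2$, the $\ell$-adic image contains a conjugate of $\SL_2(R_{f,\ell})$, where $R_{f,\ell}$ is the $\Z_\ell$-algebra generated by the traces.
\item There is no nontrivial inner twist, and the form is not a twist of a base change.
\end{enumerate}
\item There is an ideal $\n$, depending only on $F$ and $B$, such that in every even weight there is a $B$-large newform of level $\n$ and trivial central character which has no nontrivial inner twist and is not a twist of a base change. In each even weight, $\gg X^2/\sqrt{\log X}$ newforms with $N\n_f\le X$ have these three properties.
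\end{enumerate}
\end{main}

Part 3 contains the theorem quoted above, with no hypothesis on the class number, on $F/\Q$ or on the shape of the weight. Part 1 replaces existence by density one, and includes the primes above $2$ and $3$.

Two questions are not settled here. First, in the ordering by level we do not determine how often the primes above $2$ and $3$ are exceptional (the group $\SL_2(\F_3)$ is solvable). We do show that 2(a) cannot be completed by the assertion that the primes above $2$ are nonexceptional, unless Atkin--Lehner eigenspaces often split into several Galois orbits. Second, we do not decide when $R_{f,\ell}$ is the maximal order.

The proofs choose no auxiliary primes in advance, except in part 3. We show instead that the ramification of a typical form is already incompatible with a small image: in part 1 through the pattern of principal series and supercuspidal components, and in part 2 through the Atkin--Lehner signs. Several ingredients are known. Lemma \ref{ind} is the mechanism of the good-dihedral primes of Khare and Wintenberger \cite{KW09}. The treatment of large $\ell$ by tame inertia and class field theory follows \cite{Se72,Ri85,Dim05}; see also \cite{BD14}. That Eisenstein congruences constrain the signs is familiar from work of Ribet and Yoo \cite{Yo19}. Our counting formulas are variants of those of Weinstein \cite{Wei09} and Knightly \cite{Kn23}.

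The paper is arranged as follows. Section 1 recalls the Galois representations attached to newforms, and Section 2 contains the local lemmas. In Section 3 we count newforms with prescribed local components. Sections 4, 5 and 6 prove parts 3, 1 and 2 of the Main Theorem, respectively. The last section explains the obstruction at $2$.

\paragraph*{Notation}
Throughout, $F$ is a totally real field of degree $d$, with absolute Galois group $G_F$ and set of real embeddings $J_F$. For a prime $\p$ we write $W_\p$, $I_\p$ and $\Frob_\p$ for the Weil group, the inertia group and an arithmetic Frobenius. For an ideal $\n$, we write $N\n$ for its norm and $\omega(\n)$ for its number of prime divisors, and put $\nu(\n)=N\n\prod_{\p\mid\n}(1+N\p^{-1})$. Hecke characters of finite order are identified with Galois characters. The words ``unramified outside $\n$'' impose no condition at infinity. The $\ell$-adic cyclotomic character is $\chi_\ell$. Base change always means base change from a proper subfield. Unless we say otherwise, implied constants may depend on $F$, the weight, the central character, $B$ and $\eta$.

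\section{Galois representations and exceptional primes}

A \emph{weight} is a family $k=(k_\sigma)_{\sigma\in J_F}$ of integers $k_\sigma\ge2$ of the same parity. Put $k_0=\max k_\sigma$ and $\delta(k)=\prod(k_\sigma-1)$. Let $\psi$ be a Hecke character of finite order and conductor $\fc$, with $\psi_\sigma(-1)=(-1)^{k_0}$ for all $\sigma$. We denote by $\NN(k,\psi)$ the set of newforms of all levels with weight $k$ and central character $\psi$. Galois conjugates are counted separately.

Let $f\in\NN(k,\psi)$ have unitary automorphic representation $\pi_f$ and coefficient field $E_f$. Each embedding $\iota:\overline\Q\to\overline\Q_\ell$ determines a prime $\Lambda$ of $E_f$ and a representation
\[
\rho_{f,\iota}:G_F\to\GL_2(\OO_{E_f,\Lambda})\subset\GL_2(\overline\Q_\ell)
\]
of determinant $\psi\chi_\ell^{k_0-1}$. We use the following properties \cite{Ca86,Ta89,Sk09}.
\begin{itemize}
\item[(G1)] For $\p\nmid\ell$, the Frobenius semisimple Weil--Deligne representation of $\rho_{f,\iota}$ at $\p$ is obtained through $\iota$ from an unramified twist $r_\p$ of the Langlands parameter of $\pi_{f,\p}$.
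\item[(G2)] Suppose that $\psi=1$ and $\fr\parallel\n_f$. Then $\pi_{f,\fr}$ is the twist of the Steinberg representation by the unramified character taking a value $s_\fr=\pm1$ on uniformizers. We call $\fr$ a \emph{Steinberg prime of sign} $s_\fr$. If $\fr\nmid\ell$, then $I_\fr$ acts unipotently and $\Frob_\fr$ has eigenvalues $s_\fr N\fr^{k_0/2}$ and $s_\fr N\fr^{k_0/2-1}$.
\item[(G3)] If $\fl\mid\ell$, $\fl\nmid\fc$ and $\fl^2\nmid\n_f$, then $\rho_{f,\iota}$ is semistable at $\fl$, with Hodge--Tate weights in $[0,k_0-1]$.
\end{itemize}
Let $\rb_{f,\iota}:G_F\to\GL_2(\overline\F_\ell)$ be the semisimplified reduction, and $G_{f,\iota}$ its image in $\PGL_2(\overline\F_\ell)$. We adopt the definition of \cite{DZ14}.

\begin{defi}\label{exc}
The prime $\Lambda$ is \emph{nonexceptional} if $G_{f,\iota}$ is isomorphic to $\PSL_2(\kappa)$ or $\PGL_2(\kappa)$ for a finite field $\kappa$ of characteristic $\ell$ with at least four elements. Otherwise it is \emph{exceptional}.
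\end{defi}

We say that $\rb_{f,\iota}$ is \emph{monomial with character} $\epsilon:G_F\to\{\pm1\}$ if it permutes two distinct lines through $\epsilon$. The case $\epsilon=1$ is the reducible one. For odd $\ell$, a monomial representation satisfies $\rb_{f,\iota}\cong\rb_{f,\iota}\otimes\epsilon$. Dickson's classification (see \cite[Theorem 2.47]{DDT97}) gives the following.

\begin{lemm}\label{dickson}
If $\Lambda$ is exceptional, then $\rb_{f,\iota}$ is monomial or $G_{f,\iota}$ is one of $A_4$, $S_4$, $A_5$. If $\ell$ is odd and divides $\#G_{f,\iota}$, then the image of $\rb_{f,\iota}$ contains a conjugate of $\SL_2(\F_\ell)$. If moreover $\ell\ge5$, then $G_{f,\iota}$ is conjugate to some $\PSL_2(\kappa)$ or $\PGL_2(\kappa)$.
\end{lemm}

\begin{lemm}\label{tame}
Let $\ell>2k_0$ be unramified in $F$.
\begin{enumerate}
\item Let $\fl\mid\ell$ be as in {\rm(G3)}. If $\rb_{f,\iota'}\cong\rb_{f,\iota}\otimes\epsilon$ with $\epsilon^2=1$, then $\epsilon$ is unramified at $\fl$.
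\item Suppose that every $\fl\mid\ell$ is as in {\rm(G3)}. Let $\chi$ be a one-dimensional summand of $\rb_{f,\iota}$ whose conductor away from $\ell$ divides $\fa$. There are integers $n_\sigma$ with $|n_\sigma|<k_0$ such that $\chi(\Frob_\fr)$ is the reduction of $\iota\prod_\sigma\sigma(\alpha)^{n_\sigma}$, for every prime $\fr=(\alpha)$ not dividing $\ell$ with $\alpha$ totally positive and $\alpha\equiv1\bmod\fa$.
\end{enumerate}
\end{lemm}
\begin{proof}
Over an unramified extension of $\Q_\ell$, the reduction of a semistable representation with Hodge--Tate weights in $[0,m]$, $m<\ell-1$, has tame inertia weights in $[0,m]$ (Breuil \cite{Br99}; see also \cite{CS09}). So each character of $I_\fl$ occurring in $\rb_{f,\iota}$ or $\rb_{f,\iota'}$ has the form
\[
\varphi_h^{a_0+a_1\ell+\dots+a_{h-1}\ell^{h-1}},\qquad 0\le a_i\le k_0-1,
\]
where $\varphi_h$ is a fundamental character of a niveau $h$ that we may take to be the same for all of them.

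In the first statement, $\epsilon|_{I_\fl}$ is a quotient of two such characters. It therefore equals $\varphi_h^c$ with $|c|\le(k_0-1)(\ell^h-1)/(\ell-1)<(\ell^h-1)/2$. Since $\ell^h-1$ divides $2c$, we get $c=0$.

In the second, $\chi|_{I_\fl}$ equals its $N\fl$-th power, so its digits $a_i$ are periodic and we may take for $h$ the residue degree of $\fl$. By local class field theory \cite[\S1.5]{Se72}, the character induced by $\chi$ on $(\OO_F\otimes\Z_\ell)^\times$ is then a product of the reductions of the $\iota\sigma$, with exponents of absolute value less than $k_0$. Now apply global reciprocity to $\alpha$.
\end{proof}

\section{Induced and primitive local representations}

In this section we record what a single ramified prime says about the residual image. Let $M$ be a separable quadratic algebra over $F_\p$, and $\eta_M$ the associated character of $W_\p$, with kernel $W_M$. We say that $r_\p$ is \emph{induced from} $M$ if its monodromy operator is zero and either $M$ is a field and $r_\p=\Ind_{W_M}^{W_\p}\chi$, or $M$ is split and $r_\p$ is a sum of two characters. In both cases $r_\p|_{W_M}=\chi\oplus\chi'$. We call the order of $\chi/\chi'$ on $I_\p\cap W_M$ the \emph{order} of $r_\p$.

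\begin{lemm}\label{ind}
Let $\p\nmid\ell$. Suppose that $r_\p$ is induced from $M$, with order divisible by a prime $t\ge7$, $t\ne\ell$. Then $t$ divides $\#G_{f,\iota}$. If $\Lambda$ is exceptional, then $\rb_{f,\iota}$ is monomial and its character satisfies $\epsilon_\p=\eta_M$.
\end{lemm}
\begin{proof}
Choose $g\in I_\p\cap W_M$ such that $(\chi/\chi')(g)$ has order $t$. This root of unity keeps its order under reduction, so the image $\bar g$ of $g$ in $G_{f,\iota}$ has order $t$. This excludes $A_4$, $S_4$ and $A_5$. If $\Lambda$ is exceptional, then $G_{f,\iota}$ normalizes a maximal torus. The elements of the normalizer outside the torus are involutions, so $\bar g$ is in the torus. Hence $h\in W_\p$ conjugates $\bar g$ to $\bar g^{\epsilon(h)}$. By (G1) it also conjugates $\bar g$ to $\bar g^{\eta_M(h)}$.
\end{proof}

The second part of the next lemma concerns the primitive dyadic representations studied by Weil \cite{We74}.

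\begin{lemm}\label{cube}
Suppose that $\p^3\parallel\n_f$ and $\p\nmid\fc$, and let $p$ be the residue characteristic of $\p$.
\begin{enumerate}
\item If $p$ is odd, then $r_\p$ is induced from a ramified quadratic extension, with order divisible by $p$.
\item If $p=2$, then $G_{f,\iota}$ contains $A_4$ whenever $\ell$ is odd.
\end{enumerate}
\end{lemm}
\begin{proof}
A principal series or special representation with unramified central character has conductor exponent even or equal to $1$. Hence $r_\p$ is irreducible. Suppose that it is induced from a character $\chi$ of a quadratic field $M$. Since $3$ is odd, $M$ is ramified, and $3=v_\p(\mathrm{disc}\,M/F_\p)+a(\chi)$, where $a(\chi)$ is the conductor exponent.

For odd $p$ every irreducible two-dimensional representation of $W_\p$ is induced, and we get $a(\chi)=2$. Conjugation acts by inversion on $(1+\p_M)/(1+\p_M^2)$, so $\chi/\chi'$ has order $p$ on this group.

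For $p=2$ the discriminant exponent is at least $2$, so $\chi$ would be tame. But $x/\bar x\in1+\p_M$ for all $x\in M^\times$, because $M$ is wildly ramified. Thus $\chi=\chi'$, contrary to irreducibility. So $r_\p$ is not induced, and its projective image, which is finite and solvable, is $A_4$ or $S_4$. The map from the projective image of $\rho_{f,\iota}$ to $G_{f,\iota}$ has pro-$\ell$ kernel, and neither $A_4$ nor $S_4$ has a nontrivial normal subgroup of odd order.
\end{proof}

\begin{lemm}\label{bc}
Let $r$ be a rational prime that splits completely in $F$. Suppose that exactly one prime $\fr$ above $r$ divides $\n_f$, and that $\pi_{f,\fr}$ is square integrable. Then $f$ is not a twist of a base change.
\end{lemm}
\begin{proof}
If $f$ were a twist of a base change from $F'\subsetneq F$, take $\fr'\ne\fr$ above the same prime of $F'$. Then $\pi_{f,\fr}$ would be a twist of the principal series $\pi_{f,\fr'}$.
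\end{proof}

\section{Counting newforms with prescribed local components}

In this section we prove one upper bound and one asymptotic formula. Put $\mathcal K=\GL_2(\widehat\OO_F)$.

\begin{lemm}\label{upper}
Let $V$ be a finite-dimensional smooth representation of $\mathcal K$. The number of $f\in\NN(k,\psi)$ with $\Hom_{\mathcal K}(V,\pi_f)\ne0$ is $O(\dim V)$.
\end{lemm}
\begin{proof}
By strong approximation there are finitely many arithmetic groups $\Gamma_i\subset\SL_2(F)$, independent of $V$, such that these $f$ give linearly independent tuples of $V^\vee$-valued cusp forms of weight $k$ on the $\Gamma_i$. The Eichler--Shimura map \cite{Har87} embeds these cusp forms in $\bigoplus_iH^d(\Gamma_i,V^\vee\otimes\bigotimes_\sigma\Sym^{k_\sigma-2}\C^2)$. By \cite{BS73}, $\Z$ has a resolution by finitely generated free $\Z[\Gamma_i]$-modules. So the dimension of this cohomology is $O(\dim V)$.
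\end{proof}

For $\fc\mid\fb$, let $I(\fb)$ be the representation of $\mathcal K$ induced from the character of $\mathcal K_0(\fb)$ defined by $\psi$. Its dimension is $\nu(\fb)$. By the theory of newvectors, the space of $\mathcal K$-maps from $I(\fb)$ to the finite part of $\pi_f$ is zero unless $\n_f\mid\fb$, and then its dimension is the number of divisors of $\fb\n_f^{-1}$. So $O(\nu(\fb))$ newforms have level dividing $\fb$. Since $\nu(\fa\fb)\le\nu(\fa)\nu(\fb)$ and $\sum_{N\fb\le Y}\nu(\fb)\ll Y^2$, we get, uniformly in $\fa$,
\begin{equation}\label{div}
\#\{f\in\NN(k,\psi):N\n_f\le X,\ \fa\mid\n_f\}\ll X^2\,\nu(\fa)/N\fa^2 .
\end{equation}

Now let $P$ be a finite set of primes not dividing $\fc$, with $\#P\equiv d\bmod2$. For each $\p\in P$ fix a square integrable representation $\pi^0_\p$ with central character $\psi_\p$. Let $d_\p$ be the dimension of its Jacquet--Langlands transfer, and $\fd$ the product of the conductors of the $\pi_\p^0$. For $\fb$ prime to $\fd$ and divisible by $\fc$, let $s_k(\fb)$ count the $f\in\NN(k,\psi)$ with $\n_f\mid\fd\fb$ and $\pi_{f,\p}\cong\pi^0_\p$ for $\p\in P$, each weighted by the number of divisors of $\fd\fb\n_f^{-1}$.

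\begin{prop}\label{mass}
We have
\[
s_k(\fb)=2^{1-d}|\zeta_F(-1)|\,\delta(k)\,\nu(\fb)\prod_{\p\in P}\frac{(N\p-1)d_\p}{2}+O(2^{\omega(\fb)}).
\]
The implied constant depends on $F$, $\psi$ and the $\pi_\p^0$, but not on $k$ or $\fb$.
\end{prop}
\begin{proof}
Let $D$ be the totally definite quaternion algebra over $F$ whose set of ramified primes is $P$. Put
\[
U=\A_F^\times\cdot\Big(D_\infty^\times\times\prod_{\p\in P}D_\p^\times\times\prod_{\p\notin P}\GL_2(\OO_{F_\p})\Big).
\]
Let $V$ be the unitary representation of $U$, with central character $\psi$, obtained as the tensor product of the unitary twists of the $\Sym^{k_\sigma-2}\C^2$, the transfers of the $\pi^0_\p$, and $I(\fb)$. By the Jacquet--Langlands correspondence, $s_k(\fb)$ is the dimension of the space of $U$-maps from $V$ to the automorphic forms on $D^\times$, up to a contribution $O(1)$ from one-dimensional representations. That dimension is
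\[
\sum_{x\in D^\times\backslash D_\A^\times/U}\frac1{\#\Gamma_x}\sum_{\gamma\in\Gamma_x}\mathrm{tr}(\gamma\mid V),\qquad \Gamma_x=(x^{-1}D^\times x\cap U)/F^\times .
\]
Both sums run over finite sets independent of $k$ and $\fb$. Eichler's mass formula \cite[Chapter 26]{Vo21}, divided by the class number of $F$ for the centre and by $2$ for each $\p\in P$, gives
\[
\sum_x\frac1{\#\Gamma_x}=2^{1-d}|\zeta_F(-1)|\prod_{\p\in P}\frac{N\p-1}2 .
\]
So the terms $\gamma=1$ give the main term.

An element $\gamma\ne1$ has distinct eigenvalues, so its traces on the archimedean factors are bounded independently of $k$. Its trace on $I(\fb)$ is bounded by its number of fixed points on $\mathbb P^1(\OO_F/\fb)$. Locally these are the zeros of a binary quadratic form whose discriminant is nonzero, and is a unit at almost all primes. By Hensel's lemma there are $O(2^{\omega(\fb)})$ of them.
\end{proof}

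\begin{coro}\label{new}
For squarefree $\m$ prime to $\fc\fd$, put $\phi_1(\m)=\prod_{\fr\mid\m}(N\fr-1)$ and $\phi_2(\m)=\prod_{\fr\mid\m}(N\fr^2-N\fr-1)$. For $e=1,2$, the number of $f\in\NN(k,\psi)$ of level $\fc\fd\m^e$ with the components $\pi^0_\p$ is
\[
c\,\delta(k)\phi_e(\m)+O(7^{\omega(\m)}),
\]
where $c>0$ and the implied constant are independent of $k$ and $\m$. Consequently $\NN(k,\psi)$ contains $\asymp X^2$ forms with $N\n_f\le X$, and $\asymp X^3$ forms with $N\fh_f\le X$.
\end{coro}
\begin{proof}
Invert the divisor function in Proposition \ref{mass}, noting that $\phi_1(\fr)=\nu(\fr)-2$ and $\phi_2(\fr)=\nu(\fr^2)-2\nu(\fr)+1$. Summing over $\m$ gives the lower bounds. Lemma \ref{upper}, applied to $I(\n)$ and $I(\fh^2)$, gives the upper bounds.
\end{proof}

We shall also use a standard estimate. If $g$ is a multiplicative function on ideals with $0\le g(\p^e)\le A$ for all prime powers, then
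\begin{equation}\label{mean}
\sum_{N\n\le X}g(\n)\ll_{F,A}\frac X{\log X}\exp\Big(\sum_{N\p\le X}\frac{g(\p)}{N\p}\Big).
\end{equation}
This is \cite[Theorem III.3.5]{Te15} applied to $n\mapsto\sum_{N\n=n}g(\n)$.

\section{A construction in a fixed level}

In this section we give a criterion that makes no reference to the weight. A primitive component above $2$ deals with all odd $\ell$ at once, and reciprocity deals with $\ell=2$.

\begin{prop}\label{crit}
Let $\ft,\p,\q$ be primes not dividing $\fc$, of distinct residue characteristics $2,p,q$ with $p,q\ge7$. Let $f\in\NN(k,\psi)$ have level exactly divisible by $\ft^3$, $\p^3$ and $\q^3$.
\begin{enumerate}
\item Every $\#G_{f,\iota}$ is divisible by $p$ or $q$, and no prime of odd residue characteristic is exceptional.
\item Suppose in addition that $\p=(\varpi)$, where $\varpi$ is totally positive and is a square locally at every prime other than $\p$ dividing $2\n_f$. Suppose that $r_\p$ is induced from the ramified extension $M$ with $\eta_M(\varpi)=-1$. Then $f$ has no exceptional prime.
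\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{cube}, Lemma \ref{ind} applies at $\p$ if $\ell\ne p$, and at $\q$ if $\ell\ne q$. This gives the divisibility, and shows that $\rb_{f,\iota}$ is monomial when $\Lambda$ is exceptional. For odd $\ell$ this is impossible, because $G_{f,\iota}$ contains $A_4$.

Let $\ell=2$, and suppose that $\Lambda$ is exceptional. The character $\epsilon$ is unramified outside $2\n_f$, and $\epsilon_\p=\eta_M$. At each place $v\ne\p$, either $\varpi$ is a square, or $\varpi$ is a unit and $\epsilon_v$ is unramified. Hence $1=\prod_v\epsilon_v(\varpi)=\eta_M(\varpi)=-1$, a contradiction.
\end{proof}

\begin{theo}\label{fixed}
Let $B>0$, and let $\psi$ be unramified at some prime $\ft\mid2$. Let $\mathcal F(k)$ be the set of $B$-large forms in $\NN(k,\psi)$ which are not twists of a base change and, if $\psi=1$, have no nontrivial inner twist.
\begin{enumerate}
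\item There is an ideal $\n$, depending only on $F$, $\psi$ and $B$, such that $\mathcal F(k)$ contains at least $\delta(k)$ forms of level $\n$ for every weight $k$ of the parity determined by $\psi$.
\item For each such $k$, the set $\mathcal F(k)$ contains $\gg X^2/\sqrt{\log X}$ forms with $N\n_f\le X$.
\end{enumerate}
\end{theo}
\begin{proof}
Choose a rational prime $q>\max(B,5)$, prime to $\fc$ and completely split in $F$, and a prime $\q\mid q$. Choose a prime $\p=(\varpi)$ of residue characteristic $p>q$, with $\varpi$ totally positive and $\varpi\equiv1\bmod8\fc\q$. Then $\varpi$ is a square at the primes dividing $2\fc\q$, and $L=F(\sqrt\varpi)$ is ramified exactly at $\p$. Let $\epsilon_L$ be its character. Let $\mathcal S$ be the set of primes that split in $L$ and do not divide $2pq\fc$; it has density $1/2$.

By the Chebotarev theorem there is a squarefree product $\m_0$ of primes of $\mathcal S$ such that each quadratic character unramified outside $\ft\p\q$, other than $1$ and $\epsilon_L$, takes the value $-1$ at some prime of $\m_0$. Adding a prime if necessary, we may assume that $P=\{\ft,\p,\q\}\cup\{\fr\mid\m_0\}$ has cardinality congruent to $d$ modulo $2$.

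At the primes of $\m_0$, let $\pi^0_\fr$ be an unramified twist of the Steinberg representation with central character $\psi_\fr$. At $\ft$ and $\q$, take simple supercuspidal representations with the required central characters; they have conductor exponent $3$ (see \cite{Kn23}). The two ramified quadratic characters of $F_\p^\times$ differ by the unramified one, so exactly one of them, $\eta_M$, takes the value $-1$ at $\varpi$. Since $F_\p^\times\cap(1+\p_M)\subset1+\p_M^2$, the tame character $\psi_\p\eta_M$ extends to a character $\chi$ of $M^\times$ with $a(\chi)=2$. Let $\pi^0_\p$ have parameter $\Ind_{W_M}^{W_\p}\chi$.

Let $f$ have these components and level $\fc(\ft\p\q)^3\m_0\m$, where $\m$ is a squarefree product of further primes of $\mathcal S$. It is $B$-large by Proposition \ref{crit}. It is not a twist of a base change, by Lemma \ref{bc} applied to $q$.

Suppose that $\psi=1$, and that the finite parts of $\pi_f^\gamma$ and $\pi_f\otimes\epsilon$ are isomorphic for an automorphism $\gamma$ of $\C$. Comparing central characters gives $\epsilon^2=1$. The character $\epsilon$ is unramified wherever $\pi_f$ is. It is locally trivial at each Steinberg prime, because the component there is fixed by $\gamma$. By the choice of $\m_0$, it is $1$ or $\epsilon_L$. Reciprocity gives $\epsilon_{L,\p}(\varpi)=1$, so $\epsilon_{L,\p}=\eta_M\mu$ with $\mu$ unramified of order $2$. Twisting by $\eta_M$ fixes $\pi_{f,\p}$. Twisting by $\mu$ multiplies the Atkin--Lehner eigenvalue at $\p$ by $\mu(\varpi)^3=-1$. But $\gamma$ preserves this eigenvalue, which is $\pm1$. Hence $\epsilon=1$, and $f\in\mathcal F(k)$.

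It remains to apply Corollary \ref{new} with $e=1$. Its constants are independent of $k$, so taking for $\m$ one sufficiently large prime proves the first assertion. For the second, sum over $\m$. As $\mathcal S$ has density $1/2$, Wirsing's mean value theorem \cite{Wi67} gives $\sum_{N\m\le Y}\phi_1(\m)\asymp Y^2/\sqrt{\log Y}$, while the error terms add up to $O(Y^{3/2})$.
\end{proof}

\begin{rema}
The first part of Proposition \ref{crit} imposes a condition on the level alone. For example, no classical newform on $\Gamma_0(154^3m)$ with $(m,154)=1$, of any weight, has an exceptional prime of odd residue characteristic. By Corollary \ref{new}, for every $F$ and every even weight, a positive proportion of $\NN(k,1)$, ordered by level, has this property.
\end{rema}

\section{Density in the ordering by principal level}

In this section we prove the first part of the Main Theorem. An exceptional prime forces a single quadratic character to predict which tame components of $\pi_f$ are principal series and which are supercuspidal. We show that there are too few such characters.

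We may assume that $B\ge5$. Let $\p\nmid2\fc$ have norm $q$. If $\p\parallel\fh_f$, then $\pi_{f,\p}$ has a vector fixed by $\mathcal K_0(\p^2)$, and hence one fixed by the principal congruence subgroup of level $\p$. So it contains an irreducible representation $\tau$ of $\PGL_2(\F_q)$. These representations are as follows (see \cite{BH06}).
\begin{itemize}
\item There are $(q-3)/2$ of dimension $q+1$, indexed by pairs $\theta^{\pm1}$ of characters of $\F_q^\times$ with $\theta^2\ne1$. We give them the sign $s(\tau)=1$.
\item There are $(q-1)/2$ of dimension $q-1$, indexed by pairs $\theta^{\pm1}$ of characters of $\F_{q^2}^\times/\F_q^\times$ with $\theta^2\ne1$. We give them the sign $s(\tau)=-1$.
\item There are two of dimension $1$ and two of dimension $q$.
\end{itemize}
If $\pi_{f,\p}$ contains a $\tau$ of the first (resp.\ second) kind, then $r_\p$ is induced from the split algebra (resp.\ the unramified quadratic extension), and its order is that of $\theta^2$.

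Call $\tau$ \emph{good} if it is of one of the first two kinds and the order of $\theta$ has at least two distinct prime factors greater than $B$. Then Lemma \ref{ind} applies at $\p$, with some $t>B$, for every $\ell$ prime to $\p$. The dimensions of the good representations of a given sign add up to at most $q^2/2$. Write $\beta(\p)q^2$ for the sum of the dimensions of those that are not good. The sum of all the dimensions is $q^2+1$, so $\beta(\p)\le2$.

\begin{lemm}\label{beta}
We have $\sum_{N\p\le X}\beta(\p)/N\p=o(\log\log X)$.
\end{lemm}
\begin{proof}
Let $T\ge B$. In a cyclic group whose order is divisible by two distinct primes greater than $T$, a proportion at most $2/T$ of the elements have order not divisible by both. Hence $\beta(\p)\le2/T+3/q$ if each of $q-1$ and $q+1$ has two such prime factors.

This holds for a set of $\p$ of density one. Indeed, if $t_1,\dots,t_n$ are distinct primes greater than $T$ and unramified in $F$, then $N\p$ is equidistributed in $\prod_i(\Z/t_i)^\times$; and the sum of $1/(t-1)$ over all such primes $t$ diverges. So the sum in the lemma is at most $(2/T+o(1))\log\log X$, for every $T$.
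\end{proof}

\begin{theo}\label{principal}
Let $F$, $k$ and $\psi$ be arbitrary, and let $B,\eta>0$. The number of $f\in\NN(k,\psi)$ with $N\fh_f\le X$ that are not $B$-large is $O(X^3(\log X)^{-1/2+\eta})$.
\end{theo}
\begin{proof}
Let $\mathfrak e$ be the product of the primes of $F$ whose residue characteristic is at most $2k_0$ or is ramified in $F$. Fix $\fh$ and write $\fh=\fa\m$, where $\m$ is the product of the primes $\p\parallel\fh$ with $\p\nmid2\fc$. For each $f$ with $\fh_f=\fh$ and each $\p\mid\m$, choose a representation $\tau_\p$ as above in $\pi_{f,\p}$. By Lemma \ref{upper} for $V=I(\fa^2)\otimes\bigotimes\tau_\p$, a given tuple $(\tau_\p)$ arises from
\begin{equation}\label{tuple}
O\Big(\nu(\fa^2)\prod_{\p\mid\m}\dim\tau_\p\Big)
\end{equation}
forms.

Suppose that $f$ fails to be $B$-large because of a prime $\Lambda\mid\ell$. Let $Z$ be the set of primes of $\m$ above $\ell$, and $Y$ the set of the other primes of $\m$ at which $\tau_\p$ is not good. We claim that there is a character $\epsilon$ with $\epsilon^2=1$, unramified outside $Y$, $Z$ and $\mathfrak e\fa$, such that
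\begin{equation}\label{pattern}
s(\tau_\p)=\epsilon(\Frob_\p)\qquad\text{for all }\p\mid\m,\ \p\notin Y\cup Z.
\end{equation}
If there is no such $\p$, take $\epsilon=1$. Otherwise Lemma \ref{ind} gives $\#G_{f,\iota}>B$, so $\Lambda$ is exceptional and $\rb_{f,\iota}$ is monomial. Let $\epsilon$ be its character. By the same lemma, $\epsilon$ is unramified at the primes in (\ref{pattern}) and takes the stated values there. It is unramified outside $\ell\fh$, and by Lemma \ref{tame} it is also unramified at each $\fl\mid\ell$ not dividing $\mathfrak e\fh$. This proves the claim.

The prime $\ell$ now enters only through $Z$. There are at most $\omega(\m)+1$ possible sets $Z$, each with at most $d$ elements. Given $Z$ and $Y$, class field theory leaves $O(2^{\omega(\fa)+\#Y})$ possibilities for $\epsilon$. Given also $\epsilon$, the sum of $\prod\dim\tau_\p$ over the compatible tuples is
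\[
O\Big(N\m^2\,2^{-(\omega(\m)-\#Y)}\prod_{\p\in Y}\beta(\p)\Big).
\]
We sum over $\epsilon$, $Y$ and $Z$, and use (\ref{tuple}) and $\nu(\fa^2)\le2^{\omega(\fa)}N\fa^2$. The number of forms with $\fh_f=\fh$ that are not $B$-large is then
\[
\ll N\fh^2\,4^{\omega(\fa)}(\omega(\m)+1)\prod_{\p\mid\m}\Big(\frac12+2\beta(\p)\Big)\ll N\fh^2\,g(\fh).
\]
Here $g$ is multiplicative, $g(\p)=(1+\eta)(\frac12+2\beta(\p))$ for $\p\nmid2\fc$, and $g=4$ on all other prime powers. By (\ref{mean}) and Lemma \ref{beta},
\[
\sum_{N\fh\le X}g(\fh)\ll X(\log X)^{-1+(1+\eta)/2+o(1)},
\]
and the theorem follows.
\end{proof}

\section{Density in the ordering by level}

In this section $k$ is even, $\psi=1$, and densities refer to $\NN(k,1)$ ordered by $N\n_f$. A positive proportion of the forms now have no supercuspidal component, and we use the signs at Steinberg primes instead.

\begin{lemm}\label{sign}
Let $\mathcal R$ be a set of primes of positive density. The upper density of the forms having no Steinberg prime $\fr\in\mathcal R$ of sign $-1$ with $N\fr\le y$ tends to $0$ as $y\to\infty$. In particular, almost all forms have a Steinberg prime of sign $-1$ in $\mathcal R$.
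\end{lemm}
\begin{proof}
Let $P(\n)$ be the set of $\fr\in\mathcal R$ with $N\fr\le y$ and $\fr\parallel\n$. A form of level $\n$ as in the statement has sign $1$ at every prime of $P(\n)$. Apply Proposition \ref{mass} with $d_\fr=1$, after discarding one prime of $P(\n)$ if the parity requires it; if $P(\n)$ is empty, use Lemma \ref{upper}. The number of these forms is at most
\[
C\,2^{-\#P(\n)}\nu(\n)+O_y(2^{\omega(\n)}),
\]
with $C$ independent of $y$. By (\ref{mean}) for $g(\n)=2^{-\#P(\n)}\nu(\n)/N\n$, the upper density is
\[
\ll\exp\Big(-\frac12\sum_{\fr\in\mathcal R,\ N\fr\le y}\frac1{N\fr}\Big),
\]
uniformly in $y$.
\end{proof}

For odd $\ell$ consider the following two properties of $f$, in which $\iota$ and $\iota'$ run over all embeddings $\overline\Q\to\overline\Q_\ell$.
\begin{itemize}
\item[$(U_\ell)$] The order of every $G_{f,\iota}$ is divisible by $\ell$.
\item[$(T_\ell)$] If $\rb_{f,\iota'}\cong\rb_{f,\iota}\otimes\epsilon$ for a character $\epsilon$, then $\epsilon=1$.
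\end{itemize}

\begin{prop}\label{UT}
Almost all $f$ satisfy $(U_\ell)$ for every odd $\ell$, and $(T_\ell)$ for every $\ell$ with $[F(\zeta_\ell):F]>2$.
\end{prop}
\begin{proof}
Let $\fa$ be the part of $\n_f$ that remains after removing the Steinberg primes. The sum of $\nu(\fa)/N\fa^2$ over all squarefull ideals converges. By (\ref{div}) it therefore suffices to show that, for each fixed $\fa$, the forms that fail have density zero.

If $\rb_{f,\iota'}\cong\rb_{f,\iota}\otimes\epsilon$, then determinants give $\epsilon^2=1$. By (G2), $\epsilon$ is unramified outside $\fa\ell$. Comparing traces at a Steinberg prime $\fr\nmid\ell$, we find that
\begin{equation}\label{twist}
\epsilon(\Frob_\fr)=-1\quad\Longrightarrow\quad N\fr\equiv-1\bmod\ell.
\end{equation}

\emph{Large primes.} For each of the finitely many quadratic characters $\epsilon\ne1$ unramified outside $\fa$, let $\mathcal R_\epsilon$ be the set of primes at which it equals $-1$. Let $\mathcal R_1$ be the set of primes $\fr$ having a totally positive generator $\alpha_\fr\equiv1\bmod\fa$, and fix these generators. Let $\eta>0$. By Lemma \ref{sign} there is a $y$ such that, outside a set of upper density at most $\eta$, every $f$ has a Steinberg prime of sign $-1$ and norm at most $y$ in each of these sets. We show that such an $f$ satisfies $(T_\ell)$ and $(U_\ell)$ for all $\ell>\ell_1$, where $\ell_1$ depends only on $F$, $k$, $\fa$ and $y$.

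Assume that $\ell>\max(2k_0,y^{60})$ is prime to $\fa$ and unramified in $F$. By Lemma \ref{tame}, a character $\epsilon\ne1$ violating $(T_\ell)$ is unramified outside $\fa$. The Steinberg prime in $\mathcal R_\epsilon$ then contradicts (\ref{twist}). This proves $(T_\ell)$, and shows that $\rb_{f,\iota}$ is not monomial with nontrivial character.

Let $\fr$ be the Steinberg prime in $\mathcal R_1$. The ratio of the eigenvalues of $\Frob_\fr$ is $N\fr$, and $N\fr^{60}\not\equiv1\bmod\ell$. So $G_{f,\iota}$ is not $A_4$, $S_4$ or $A_5$. Suppose finally that $\rb_{f,\iota}$ is a sum of two characters. They are unramified at the Steinberg primes not above $\ell$, so their conductors away from $\ell$ divide $\fa$. Since $s_\fr=-1$, Lemma \ref{tame} and (G2) show that
\[
\prod_\sigma\sigma(\alpha_\fr)^{n_\sigma}+N\fr^{k_0/2}
\]
reduces to zero under $\iota$, for some integers $|n_\sigma|<k_0$. This algebraic number is a sum of two positive real numbers, so it is nonzero. It belongs to a finite list that is independent of $f$ and $\ell$, and this bounds $\ell$. Beyond that bound, Lemma \ref{dickson} gives $(U_\ell)$.

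\emph{Small primes.} Fix an odd $\ell\le\ell_1$. If $\ell\nmid\#G_{f,\iota}$, then the image of $\rb_{f,\iota}$ has order prime to $\ell$. So $\rb_{f,\iota}$ is tame above $\ell$, is unramified at the other Steinberg primes, and lifts to a complex representation with the same kernel and conductor dividing $\fa\ell^2$. There are only finitely many two-dimensional Artin representations of bounded conductor \cite{ABCZ94}. Hence there is a finite Galois extension $K/F(\zeta_\ell)$, Galois over $F$ and independent of $f$ and $\iota$, on which all these $\rb_{f,\iota}$ become trivial. By Lemma \ref{sign}, almost all $f$ have a Steinberg prime $\fr\nmid\ell$ of sign $-1$ that splits completely in $K$. The trace of $\rb_{f,\iota}(\Frob_\fr)$ would then be $2$, whereas (G2) gives $-2$. Thus almost all $f$ satisfy $(U_\ell)$.

Now suppose that $[F(\zeta_\ell):F]>2$, and let $\epsilon\ne1$ be one of the finitely many quadratic characters unramified outside $\fa\ell$. The mod $\ell$ cyclotomic character has order greater than $2$, so it is not constant on the nontrivial coset of $\ker\epsilon$. Hence the primes $\fr$ with $\epsilon(\Frob_\fr)=-1$ and $N\fr\not\equiv-1\bmod\ell$ have positive density. By Lemma \ref{sign} and (\ref{twist}), almost all $f$ satisfy $(T_\ell)$.

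Altogether the forms that fail have upper density at most $\eta$, and $\eta$ was arbitrary.
\end{proof}

Let $\rho_{f,\ell}:G_F\to\GL_2(\OO_{E_f}\otimes\Z_\ell)$ be the product of the representations attached to all $\Lambda\mid\ell$, and let $R_{f,\ell}$ be the $\Z_\ell$-algebra generated by its traces. The group theory in the next lemma follows Ribet \cite{Ri85} and Boston \cite{Bo86}.

\begin{lemm}\label{adic}
If $\ell\ge7$ and $f$ satisfies $(U_\ell)$ and $(T_\ell)$, then the image of $\rho_{f,\ell}$ is conjugate to
\[
\{g\in\GL_2(R_{f,\ell}):\det g\in\chi_\ell^{k_0-1}(G_F)\}.
\]
\end{lemm}
\begin{proof}
Write $R_{f,\ell}=\prod R_i$ with $R_i$ local, of maximal ideal $\m_i$ and residue field $\kappa_i$. The residual representations are absolutely irreducible, so by Carayol's theorem \cite[Th\'eor\`eme 2]{Ca94} we may assume that the image $H$ lies in $\GL_2(R_{f,\ell})$. It suffices to show that its closed commutator subgroup $H'$ contains each $\SL_2(R_i)$.

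By Lemma \ref{dickson}, the projective image modulo $\m_i$ is conjugate to some $\PSL_2(\kappa)$ or $\PGL_2(\kappa)$. The automorphism $x\mapsto x^{\#\kappa}$ therefore changes the residual representation by a twist, which is trivial by $(T_\ell)$. So $\kappa_i\subset\kappa$. The image of $H'$ is a conjugate of $\SL_2(\kappa)$ contained in $\SL_2(\kappa_i)$, and hence equals $\SL_2(\kappa_i)$.

Suppose that $H'$ does not surject onto $\PSL_2(\kappa_i)\times\PSL_2(\kappa_j)$ for some $i\ne j$. By Goursat's lemma its image is the graph of an isomorphism, given by a field isomorphism and a conjugation. Since $H$ normalizes this graph and $\PSL_2$ has trivial centralizer in $\PGL_2$, the same map identifies the two projective representations of $H$. By $(T_\ell)$ the field isomorphism identifies the two residual trace functions. The two maps from $R_{f,\ell}$ to its residue fields then have the same kernel, which is absurd. It follows that $H'$ surjects onto the product of the simple groups $\PSL_2(\kappa_i)$, and so onto the perfect group $\prod\SL_2(\kappa_i)$.

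Fix $i$. Take the subgroup of $H'$ that is trivial modulo $\m_j$ for all $j\ne i$, and let $H_i$ be the intersection of its closed derived series. Then $H_i$ is normal in $H$ and surjects onto $\SL_2(\kappa_i)$. It lies in the factor $\SL_2(R_i)$, since pro-$\ell$ groups are prosolvable. The $\F_\ell[\SL_2(\kappa_i)]$-module $\mathfrak{sl}_2(\kappa_i)$ is simple, with endomorphism field $\kappa_i$. So the image of $H_i$ modulo $\m_i^2$ meets $\mathfrak{sl}_2(\m_i/\m_i^2)$ in $\mathfrak{sl}_2(J/\m_i^2)$ for some ideal $J$.

If $J\ne\m_i$, then $R_i$ has a quotient $A$ of length $2$ such that the image of $H_i$ in $\SL_2(A)$ maps isomorphically to $\SL_2(\kappa_i)$. If $\ell\ne0$ in $A$ this is impossible, because every lift of a nontrivial unipotent element has order $\ell^2$. Otherwise $A=\kappa_i[x]/(x^2)$. As $H^1(\SL_2(\kappa_i),\mathfrak{sl}_2(\kappa_i))=0$ by \cite[Lemma 2.48]{DDT97}, we may assume that this image is $\SL_2(\kappa_i)$. Its normalizer $A^\times\GL_2(\kappa_i)$ contains the image of $H$. The determinants lie in $\F_\ell^\times$, so the image of $H$ lies in $\GL_2(\kappa_i)$, contradicting the fact that its traces generate $A$.

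Hence $J=\m_i$. Since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, taking commutators shows that $H_i$ fills every layer $\mathfrak{sl}_2(\m_i^n/\m_i^{n+1})$. Therefore $H_i=\SL_2(R_i)$.
\end{proof}

\begin{theo}\label{level}
For every totally real field $F$ and every even weight $k$, almost all $f\in\NN(k,1)$ have the following properties.
\begin{enumerate}
\item For every odd $\ell$ and every $\iota$, the image of $\rb_{f,\iota}$ contains a conjugate of $\SL_2(\F_\ell)$. In particular every exceptional prime divides $6$.
\item For every $\ell\ge7$ with $[F(\zeta_\ell):F]>2$, the image of $\rho_{f,\ell}$ is as in Lemma \ref{adic}.
\item The form $f$ has no nontrivial inner twist and is not a twist of a base change.
\end{enumerate}
\end{theo}
\begin{proof}
The first two assertions follow from Proposition \ref{UT} and Lemmas \ref{dickson} and \ref{adic}. The character of a nontrivial inner twist is quadratic, and would violate $(T_\ell)$ for every odd $\ell$.

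Let $z>0$. By Lemma \ref{sign}, almost all $f$ have a Steinberg prime above a rational prime $r>z$ that splits completely in $F$. By (\ref{div}), the forms whose level is divisible by two distinct primes above one such $r$ have upper density $O(\sum_{r>z}r^{-2})$. Let $z\to\infty$ and apply Lemma \ref{bc}.
\end{proof}

\section{The primes above 2}

In this last section we take $F=\Q$ and explain why Theorem \ref{level} omits $\ell=2$. The quaternionic description of Atkin--Lehner eigenspaces that we use is the one in Martin's work on congruences modulo $2$ \cite{Ma18}. Dihedral representations modulo $2$ in prime level are studied in \cite{KM19}.

Let $k$ be even, and let $N$ be an odd squarefree multiple of $13$ with an odd number of prime factors. For a family of signs $s=(s_r)_{r\mid N}$, let $S_k(N,s)$ be the span of the newforms on $\Gamma_0(N)$ with these signs. Their root number is $(-1)^{k/2-1}\prod s_r$.

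\begin{prop}\label{two}
Let $N$ be sufficiently large, and let $s$ give root number $1$. If $k=2$, assume that some $s_r$ is $-1$. Then some newform in $S_k(N,s)$ has an exceptional prime above $2$.
\end{prop}
\begin{proof}
Let $D$ be the definite quaternion algebra of discriminant $N$ and $G=D^\times/\mathbb G_m$. Choose $\gamma\in D$ with $\gamma^2=-N$ and a maximal order containing it, and put $K=\Q(\gamma)$. Let $U=\prod_{r\mid N}G(\Q_r)\times\prod_{p\nmid N}\PGL_2(\Z_p)$ be the normalizer of the order in $G(\widehat\Q)$. Then $\gamma$ is an involution in $U$.

We first find $t\in\widehat K^\times$ such that $\Gamma_t=G(\Q)\cap tUt^{-1}$ equals $\langle\gamma\rangle$. The prime $13$ splits in $\Q(i)$ and $\Q(\sqrt{-3})$, so these fields do not embed in $D$, and all finite subgroups of $G(\Q)$ have exponent at most $2$. If $\Gamma_t\ne\langle\gamma\rangle$, it therefore contains an element $\delta_t$ that acts on $K$ by complex conjugation. Suppose that this happens for all $t$, and write $\delta_t=a\delta_1$ with $a\in K^\times$. Then $a\bar t/t=(t^{-1}\delta_tt)\delta_1^{-1}$ lies in the compact group $U$, so its ideal is invariant under conjugation. Hence the class group of $K$ is killed by $4$. Genus theory then bounds its order by $4^{\omega(N)}$, which contradicts Siegel's theorem for large $N$.

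Let $U$ act on $L=\Sym^{k-2}\Z_2^2\otimes\det^{1-k/2}$ through $\PGL_2(\Z_2)$, twisted at each $r\mid N$ by the character $s_r^{v_r(\mathrm{Nrd})}$. Let $\mathcal M$ be the module of functions $\phi:G(\Q)\backslash G(\widehat\Q)\to L$ with $\phi(xu)=u^{-1}\phi(x)$ for $u\in U$. By Jacquet--Langlands, the eigensystems of $\mathcal M$ for the $T_p$, $p\nmid2N$, are those of $S_k(N,s)$, up to the unit factors $p^{k/2-1}$. Our assumption in weight $2$ excludes the constant function.

The trace of $\gamma$ on $L$ is $(-1)^{k/2-1}\prod s_r=1$. So $L$ has a trivial summand as a $\Z_2[\gamma]$-module, and $L^\gamma/(1+\gamma)L\ne0$. Since $\Gamma_t=\langle\gamma\rangle$, evaluation at $t$ gives a surjection
\[
e:\mathcal M\to L^\gamma/(1+\gamma)L .
\]
Let $p\nmid2N$ be inert in $K$, and write $(T_p\phi)(t)=\sum_b\phi(tb)$ with $p+1$ coset representatives $b\in G(\Q_p)$. The involution $\gamma$ permutes the cosets $bU$ without fixed points. If it exchanges $bU$ and $b'U$, then $\phi(tb)=\phi(t\gamma b)=\gamma\phi(tb')$. Hence $e\circ T_p=0$.

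Thus $2$ and these $T_p$ generate a proper ideal of the Hecke algebra of $\mathcal M$. So there are a newform $f\in S_k(N,s)$ and an embedding $\iota$ into $\overline\Q_2$ such that the trace of $\rb_{f,\iota}$ vanishes outside $G_K$. If the corresponding prime were nonexceptional, the image would be a simple group $\SL_2(\kappa)$, and $G_K$ would have the same image. The trace would then vanish identically, which is false for elements of order $3$.
\end{proof}

\begin{rema}
The levels $N$ above have positive density, and asymptotically half of their newforms have root number $1$ \cite[Corollary 2.14]{ILS00}. The forms with all signs equal to $1$ are negligible by Lemma \ref{sign}. So the spaces in Proposition \ref{two} contain a positive proportion of all newforms, ordered by level. Having an exceptional prime above $2$ is invariant under Galois conjugation. If most of these spaces are single Galois orbits, as Martin \cite{Ma21} conjectures when the number of prime factors is fixed, then a positive proportion of newforms have an exceptional prime above $2$. Under that hypothesis, Theorem \ref{principal} does not carry over to the ordering by level.
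\end{rema}

\end{document}
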